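# The Exact Range of Consistency of the Distance Covariance Test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons showed that, for random variables with finite first moments, distance covariance characterizes independence precisely in metric spaces of strong negative type. We replace the moment assumption by a necessary and sufficient tail condition. In separable Hilbert spaces, the distance covariance permutation test is consistent against all alternatives with given non-degenerate marginals iff $\sqrt t\,\mathbf P[\|X\|\,\|Y'\|>t]\to0$, where $X$ and $Y'$ are independent with those marginals. Thus moments of order $1/2$ suffice, and no lower order does. The same criterion holds in all metric spaces of strong negative type relative to the marginals, apart from an explicit exceptional case in which it is only sufficient. We also answer a question of Lyons by showing that a two-sided test does not remove the need for strong negative type.

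*MSC 2020.* Primary 62H20, 62G20; secondary 62G10, 51K99.

*Key words.* Negative type, independence, permutation test, distance correlation, heavy tails.

## 1. Introduction

Székely, Rizzo and Bakirov (2007), cited below as SRB, proposed to test the independence of two random vectors by means of the "distance covariance" of an IID sample. Lyons (2013) carried the theory over to separable metric spaces. His main theorem says that, for marginals with finite first moments, distance covariance characterizes independence exactly when the spaces have strong negative type. He also proved that separable Hilbert spaces have this property. Together with the corrections in Lyons (2018, 2021) and the strong law of Janson (2021), this yields a test that is consistent against every alternative with finite first moments.

The statistic makes sense for every sample, however, and when it is calibrated by permutations, the level of the test is guaranteed without any moment assumption. We determine how heavy the tails may be before consistency is lost. Fix non-degenerate laws $\mu$ and $\nu$ on separable Hilbert spaces, let $X\sim\mu$ and $Y'\sim\nu$ be independent, and write $|\cdot|$ for distance to the origin. We show that the test is consistent against every dependent law with marginals $\mu$ and $\nu$ if and only if
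$$
\lim_{t\to\infty}\sqrt t\;\mathbf P\big[\,|X|\,|Y'|>t\,\big]=0. \tag{1.1}
$$
In particular, the optimal moment exponent is $1/2$. To our knowledge, both directions are new even on the real line.

In general metric spaces, strong negative type constrains only measures with finite first moment, and an example shows that it does not suffice beyond them. We therefore define strong negative type *relative to a measure*. For measures with finite first moment, it follows from the usual notion. It holds for all measures on separable Hilbert spaces, separable $L^p$ spaces with $1<p<2$, and real hyperbolic spaces. Under this hypothesis, (1.1) is always sufficient. It is also necessary unless one marginal is "balanced", meaning that all points of its support are at the same average distance from it. Balanced measures have bounded support.

Earlier consistency results assume more. Rindt, Sejdinovic and Steinsaltz (2021) treat permutation tests under integrability conditions on the kernels, and Edelmann (2026) justifies a spectral calibration under first moments. Sejdinovic, Sriperumbudur, Gretton and Fukumizu (2013) observed that half-moments suffice to define the related two-sample distance, but they use first moments for independence. Janson (2021) found the minimal moment conditions for several definitions of the population quantity and, following Dehling et al. (2020), extended the characteristic-function definition of SRB to Hilbert spaces. Kim, Balakrishnan and Wasserman (2020) showed that contamination can destroy the power of the related energy test. One can avoid moments altogether by changing the statistic, as in Böttcher, Keller-Ressel and Schilling (2018) or Deb and Sen (2023). Our concern is the original statistic.

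The exponent has a simple explanation. In a sample of size $n$, a single pair with $|x|\,|y|\approx n^2$ can change the statistic by a constant, and (1.1) says that a random pairing is unlikely to produce such a pair. The difficulty is that under an alternative, $|X|\,|Y|$ may have much heavier tails. We do not try to prove that the observed or the permuted statistic converges. Instead we remove a term common to both and control the remainder by the triangle inequality.

Lyons (2013) also raised the possibility that the kernel of the statistic is degenerate only under independence, so that large absolute values would detect every alternative even without negative type. We show that this fails as soon as the second space contains an arc, although it can hold for finite spaces.

Section 2 defines the test and gives necessary conditions that hold in all metric spaces. Section 3 proves the main result, Theorem 3.9, and Section 4 answers Lyons's question. Side results appear as remarks.

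## 2. General Metric Spaces

All metric spaces are separable and all measures are Borel. Throughout, $\mu$ and $\nu$ are probability measures on $\mathcal X$ and $\mathcal Y$ whose supports have more than one point. An **alternative** is a probability measure $\theta\ne\mu\times\nu$ with marginals $\mu$ and $\nu$.

In each space, fix a point $o$ and write $|x|:=d(o,x)$ and
$$k(x,x'):=\big(|x|+|x'|-d(x,x')\big)/2.$$
The triangle inequality gives
$$
0\le k(x,x')\le\min\{|x|,|x'|\},\qquad k(x,x)=|x|. \tag{2.1}
$$
Condition (1.1) is unchanged if $|X|\,|Y'|$ is replaced by $(1+|X|)(1+|Y'|)$, so it does not depend on the base points.

For signed measures on one space, and on $\mathcal X\times\mathcal Y$, respectively, put
$$
Q(\sigma,\sigma'):=\iint k\,d\sigma\,d\sigma',\qquad
[\alpha,\alpha']:=\iint k(x,x')\,k(y,y')\,d\alpha(x,y)\,d\alpha'(x',y'),
$$
and let $Q(\sigma):=Q(\sigma,\sigma)$ and $D(\sigma):=\iint d\,d\sigma\,d\sigma$. If $\sigma$ has total mass $0$, then $Q(\sigma)=-D(\sigma)/2$. A space has **negative type** if $Q(\sigma)\ge0$ for all finitely supported $\sigma$ of total mass $0$. It has **strong negative type** if, in addition, $Q(\mu_1-\mu_2)>0$ for all distinct probability measures $\mu_1,\mu_2$ with finite first moments. For finitely supported $\theta$, Lyons's distance covariance is
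$$
\operatorname{dcov}(\theta)=4\,[\theta-\mu\times\nu,\ \theta-\mu\times\nu].
$$

Let $(X_i,Y_i)$, $1\le i\le n$, be IID with law $\theta$, and let $\theta_n,\mu_n,\nu_n$ be the empirical measures. For a permutation $\pi$, let $\theta_n^\pi$ be the empirical measure of the pairs $(X_i,Y_{\pi(i)})$, and put
$$
M^\pi:=\theta_n^\pi-\mu_n\times\nu_n,\qquad T(\pi):=[M^\pi,M^\pi]=\operatorname{dcov}(\theta_n^\pi)/4 .
$$
Let $\Pi$ be a uniform random permutation, independent of everything else. The $p$-value of the test is the conditional probability, given the sample, that $T(\Pi)\ge T(\mathrm{id})$. The test is **consistent against** $\theta$ if
$$\mathbf P_\theta[T(\Pi)\ge T(\mathrm{id})]\to0,$$
that is, if its power tends to $1$ at every level. It is **consistent for** $(\mu,\nu)$ if it is consistent against every alternative.

We begin by comparing weak alternatives with independence. The second-moment calculation in the next proof is familiar from the broken sample problem; see Bai and Hsing (2005) and Jiao, Wu and Xu (2025).

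**Lemma 2.1.** *Let $f$ and $g$ vanish outside bounded sets and satisfy $|f|,|g|\le1$ and $\int f\,d\mu=\int g\,d\nu=0$. Let $0<\epsilon\le1/2$, and sample from $\theta:=(1+\epsilon f(x)g(y))\,\mu\times\nu$. There is a random permutation $\Sigma$ such that the law of $(X_i,Y_{\Sigma(i)})_{i\le n}$ has a density $\Lambda$ with respect to $(\mu\times\nu)^n$ satisfying $\|\Lambda-1\|_2\le2\epsilon$, and*
$$
T(\mathrm{id})-T(\Sigma)\to\epsilon^2Q(f\mu)\,Q(g\nu)\quad\text{in probability.}
$$

*Proof.* Choose balls $K$ and $K'$ of positive measure outside which $f$ and $g$ vanish. Let $J:=\{i:(X_i,Y_i)\in K\times K'\}$, and let $\Sigma$ permute $J$ uniformly and fix the other indices. Since $\theta$ and $\mu\times\nu$ agree off $K\times K'$, the set $J$ and the pairs outside it have the same law under both.

Given $J$, with $|J|=m$, the shuffled pairs in $J$ have the following density with respect to the $m$th power of $\mu\times\nu$ conditioned on $K\times K'$:
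$$
\frac1{m!}\sum_\pi\prod_{i=1}^m\big(1+\epsilon f(x_i)g(y_{\pi(i)})\big)=\sum_{r=0}^m\epsilon^r\,e_r(f)\,e_r(g)\Big/\binom mr .
$$
Here $e_r(f)$ is the $r$th elementary symmetric polynomial in $f(x_1),\dots,f(x_m)$. The terms on the right are orthogonal, and $\mathbf E[e_r(f)^2]\le\binom mr$. Hence $\|\Lambda-1\|_2^2\le\sum_{r\ge1}\epsilon^{2r}\le4\epsilon^2$.

By the Cauchy–Schwarz inequality, convergence in probability under $\mu\times\nu$ therefore carries over to the shuffled sample. Thus $\theta_n^\Sigma\to\mu\times\nu$, $\theta_n\to\theta$, and $\mu_n\times\nu_n\to\mu\times\nu$ weakly, in probability. The same holds for their restrictions to $K\times K'$. Now
$$T(\mathrm{id})-T(\Sigma)=[\theta_n-\theta_n^\Sigma,\ M^{\mathrm{id}}+M^\Sigma].$$
The first argument is carried by $K\times K'$. By (2.1), the kernel is bounded and continuous on $(K\times K')\times(\mathcal X\times\mathcal Y)$. The limit is therefore $[\theta-\mu\times\nu,\theta-\mu\times\nu]=\epsilon^2Q(f\mu)Q(g\nu)$. ∎

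**Proposition 2.2.** *If the test is consistent for $(\mu,\nu)$, then the supports of $\mu$ and $\nu$ have negative type, and*
$$
T(\Pi)-T(\mathrm{id})\to0\quad\text{in probability under }\mu\times\nu. \tag{2.2}
$$

*Proof.* Take $\theta$ as in Lemma 2.1 with $f\mu\neq0$ and $g\nu\ne0$. Shuffling does not change the conditional law of $T(\Pi)$, and the shuffled sample is within $\epsilon$ of $(\mu\times\nu)^n$ in total variation. So for every $c>\epsilon^2Q(f\mu)Q(g\nu)$,
$$
\mathbf P_\theta[T(\Pi)>T(\mathrm{id})]\ge\mathbf P_\theta[T(\Pi)\ge T(\Sigma)+c]-o(1)\ge\mathbf P_{\mu\times\nu}[T(\Pi)\ge T(\mathrm{id})+c]-\epsilon-o(1).
$$
The left side tends to $0$. Under $\mu\times\nu$, the law of $T(\Pi)-T(\mathrm{id})$ is symmetric. Fixing $c>0$ and letting $\epsilon\to0$ gives (2.2).

Suppose that the support of $\mu$ does not have negative type. Replacing point masses by normalized restrictions of $\mu$ to small balls, we find $f$ with $Q(f\mu)<0$. Two points of the support of $\nu$ likewise give $g$ with $Q(g\nu)>0$. Then $c=0$ and $\epsilon=1/4$ yield a contradiction. ∎

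Call $\nu$ **balanced** if $\int\big(d(y,z)-d(y',z)\big)\,d\nu(z)=0$ for all $y,y'$ in its support. The integrand is bounded, and it is at least $R-2\min\{R,d(y',z)\}$, where $R:=d(y,y')$. Fixing $y'$ and letting $R\to\infty$ shows that a balanced measure has bounded support.

**Proposition 2.3.** *Assume (2.2). If $\nu$ is not balanced, or if $\mathcal X$ is a Hilbert space, then*
$$
\sqrt t\;\mu\{|x|>t\}\to0. \tag{2.3}
$$

*Proof.* Sample from $\mu\times\nu$. If (2.3) fails, then $n\,\mu\{|x|>n^2\}$ is bounded away from $0$ along a sequence of $n$, to which we restrict attention. Fix $K$ with $\mu\{|x|\le K\}>0$. Let $\mathcal E$ be the event that $|X_1|,|X_2|\le K$ and at least three other indices satisfy $|X_i|>n^2$. Its probability is bounded away from $0$. On $\mathcal E$, choose an index $a$ with $|X_a|>n^2$, as a function of the $X_i$ alone.

In the Hilbert case, take $o=0$ and choose $a$ more carefully. Among three nonzero vectors, two make an angle with cosine at least $-1/2$. So we may choose $a\ne a'$ with $n^2<|X_a|\le|X_{a'}|$ making such an angle. Writing $x,x'$ for these two vectors, we have
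$$
2k(x,x')=\frac{2|x||x'|+2\langle x,x'\rangle}{|x|+|x'|+|x-x'|}\ge\frac{|x|}4. \tag{2.4}
$$

Let $\tau$ be the transposition of $1$ and $a$ on $\mathcal E$, and the identity otherwise. Re-pairing by $\tau$ preserves the law of the sample. Two applications of (2.2) therefore give $T(\mathrm{id})-T(\tau)\to0$ in probability.

On $\mathcal E$, put $\rho:=d(X_1,X_a)$ and
$$
c_i:=\frac{\rho+d(X_1,X_i)-d(X_a,X_i)}{2\rho}\in[0,1],\qquad \bar c:=\frac1n\sum_ic_i,\qquad g(y):=\frac{d(Y_1,y)-d(Y_a,y)}2 .
$$
We have $n(M^{\mathrm{id}}-M^\tau)=(\delta_{X_a}-\delta_{X_1})\times(\delta_{Y_a}-\delta_{Y_1})$. Since $M^\pi$ has zero marginals and $g(Y_1)+g(Y_a)=0$,
$$
T(\mathrm{id})-T(\tau)=[M^{\mathrm{id}}-M^\tau,\,M^{\mathrm{id}}+M^\tau]=\frac{2\rho}{n^2}\,V,\qquad V:=\sum_{i\ne1,a}(c_i-\bar c)\,g(Y_i).
$$
For large $n$, we have $2\rho\ge n^2$ and $c_2\le1/18$. In the Hilbert case, (2.4) also gives $c_{a'}\ge(|X_a|/8-K)/(|X_a|+K)\ge1/9$.

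Condition on the $X_i$ and on $(Y_1,Y_a)=(y,y')$, where $y\neq y'$ lie in the support of $\nu$. Then $g$ is bounded, with mean $m$ and variance $v>0$ under $\nu$, and
$$
\mathbf E[V^2]=m^2(1-2\bar c)^2+v\sum_{i\ne1,a}(c_i-\bar c)^2 .
$$
If $\nu$ is not balanced, then $m\ne0$ for a set of $(y,y')$ of positive measure, and the term $i=2$ shows that $\mathbf E[V^2]\ge\min\{m^2/4,\,v/36\}$. In the Hilbert case, the terms $i=2$ and $i=a'$ give $\mathbf E[V^2]\ge v/648$.

Expanding the fourth power shows that $\mathbf E[V^4]\le C\,\mathbf E[V^2]^2$, where $C$ depends only on $(y,y')$. By the Paley–Zygmund inequality, $V\mathbf 1_{\mathcal E}$ does not tend to $0$ in probability. This is a contradiction. ∎

## 3. Spaces of Negative Type

Let $\mathcal X$ have negative type. By Schoenberg (1938), there is a map $\phi$ into a Hilbert space $H$ with $\langle\phi(x),\phi(x')\rangle=k(x,x')$. We take $H$ to be the closed span of the image. Write $\psi$ for the corresponding map on $\mathcal Y$, and let $\beta(\sigma):=\int\phi\,d\sigma$. Proposition 3.1 of Lyons (2013) states that $\mathcal X$ has strong negative type iff $\beta$ is injective on the probability measures with finite first moment.

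Let $\mathcal B(\mathcal X)$ be the space of *bounded* functions of the form $c+\langle\phi(\cdot),h\rangle$, with $c\in\mathbb R$ and $h\in H$. By (2.1), it contains every $k(x_0,\cdot)$, so the vectors $h$ that occur form a dense subspace of $H$.

We say that $\mathcal X$ has **strong negative type relative to** $\mu$ if it has negative type and $\mathcal B(\mathcal X)$ is dense in $L^1(\mu)$. By duality, density means that no nonzero measure $f\mu$ with $f$ bounded annihilates $\mathcal B(\mathcal X)$.

**Proposition 3.1.**

*(i) A space has strong negative type iff it has strong negative type relative to every $\mu$ with finite first moment.*

*(ii) If the kernel $d^p$ has negative type for some $p>1$, then $\mathcal X$ has strong negative type relative to every $\mu$. This applies to Hilbert spaces, to $L^p$ for $1<p<2$, and to $(\mathcal X,d^r)$ whenever $(\mathcal X,d)$ has negative type and $0<r<1$.*

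*Proof.* (i) A signed measure $\sigma$ with finite first moment annihilates $\mathcal B(\mathcal X)$ iff it has total mass $0$ and $\beta(\sigma)=0$. Moreover, $\mu_1-\mu_2$ has bounded density with respect to $(\mu_1+\mu_2)/2$. The claim now follows from the result of Lyons just quoted.

(ii) Write $d(x,x')^p=\|\Phi(x)-\Phi(x')\|^2$, with $\Phi$ mapping into a separable Hilbert space, and let $r:=1/p$. Put $G_u(x,x'):=\exp(-u\|\Phi(x)-\Phi(x')\|^2)$. For a constant $c>0$,
$$d=c\int_0^\infty(1-G_u)\,u^{-1-r}\,du.$$
Each $G_u$ is positive semidefinite, so $\mathcal X$ has negative type.

Let $G:=c\int_1^2G_u\,u^{-1-r}\,du$. If $\sum\alpha_i=0$, then
$$
\Big|\sum_i\alpha_iG(x_0,x_i)\Big|^2\le G(x_0,x_0)\sum_{i,j}\alpha_i\alpha_jG(x_i,x_j)\le2G(x_0,x_0)\Big\|\sum_i\alpha_i\phi(x_i)\Big\|^2 .
$$
By the Riesz representation theorem, $G(x_0,\cdot)\in\mathcal B(\mathcal X)$. So if $\sigma$ annihilates $\mathcal B(\mathcal X)$, then $\iint G\,d\sigma\,d\sigma=0$.

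Let $\tilde\sigma$ be the image of $\sigma$ under $\Phi$. We have
$$
\iint G_u\,d\sigma\,d\sigma=\sum_{m\ge0}\frac{(2u)^m}{m!}\Big\|\int w^{\otimes m}e^{-u\|w\|^2}d\tilde\sigma(w)\Big\|^2 .
$$
Hence, for some $u$, all moments of $e^{-u\|w\|^2}\tilde\sigma$ vanish. Expanding the exponential shows that its characteristic functional vanishes, so $\tilde\sigma=0$. Since $\Phi$ is a homeomorphism onto its image, $\sigma=0$. ∎

The last step is the known strict positive definiteness of the Gaussian kernel; see Ziegel, Ginsbourger and Dümbgen (2024). Integral representations of this kind are also used by Guella (2021).

**Remark 3.2.** Real hyperbolic space has strong negative type relative to every $\mu$, by a variant of the argument of Lyons (2014). Its distance is the invariant measure of the set of half-spaces that separate two points. For any set of half-spaces of finite measure, its indicator gives a bounded function $\langle\phi,h\rangle$. Hence a measure annihilating $\mathcal B$ vanishes on almost every half-space. It is then $0$ by the Cramér–Wold theorem in the Klein model.

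We can now state Lyons's theorem without moments. For spaces of negative type and arbitrary $(X,Y)\sim\theta$, define
$$
\operatorname{dcov}(\theta):=4\sup\sum_{a,b}\operatorname{Cov}\big(\langle\phi(X),h_a\rangle,\langle\psi(Y),h'_b\rangle\big)^2\in[0,\infty],
$$
where the supremum is over finite orthonormal families $(h_a)$ and $(h'_b)$ that give bounded functions. When first moments are finite, Proposition 3.7 of Lyons (2013) identifies his distance covariance with four times the squared Hilbert–Schmidt norm of the cross-covariance of $\phi(X)$ and $\psi(Y)$. The two definitions then agree by Parseval's identity. For every $\theta$, the strong law for bounded variables gives
$$
\liminf_n\operatorname{dcov}(\theta_n)\ge\operatorname{dcov}(\theta)\quad\text{a.s.} \tag{3.1}
$$

**Theorem 3.3.** *Let $\mathcal X$ and $\mathcal Y$ have negative type. Then $\operatorname{dcov}(\theta)>0$ for every alternative iff they have strong negative type relative to $\mu$ and $\nu$, respectively.*

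*Proof.* We have $\operatorname{dcov}(\theta)=0$ iff $\operatorname{Cov}(f(X),g(Y))=0$ for all $f\in\mathcal B(\mathcal X)$ and $g\in\mathcal B(\mathcal Y)$. If both spaces of functions are dense, we may approximate an indicator by $f$ with $g$ fixed, and then approximate another indicator by $g$. This gives $\theta=\mu\times\nu$.

Conversely, suppose that $f\mu\ne0$ annihilates $\mathcal B(\mathcal X)$, with $|f|\le1$. Take $g$ with $|g|\le1$, $g\nu\neq0$, and $\int g\,d\nu=0$. Then $(1+f(x)g(y))\,\mu\times\nu$ is an alternative with zero distance covariance. ∎

**Remark 3.4.** Ordinary strong negative type does not suffice here, even when all moments of order less than $1$ are finite. In $\ell^1$ with basis $e_j,f_j$ ($j\ge0$), let $\mathcal X$ consist of $0$, $a_0:=e_0$, $b_0:=f_0$, and, for $j\ge1$,
$$
a_j:=2^je_j+2^{j-1}(e_{j-1}+f_{j-1}),\qquad b_j:=2^jf_j+2^{j-1}(e_{j-1}+f_{j-1}).
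$$
Taking square roots of the coordinates gives $\phi$. Thus $\beta(\sigma)=0$ iff $\sigma(a_j)=\sigma(b_j)=-\sigma(a_{j+1})-\sigma(b_{j+1})$ for all $j$. This means that $\sigma(a_j)=\sigma(b_j)=c(-1/2)^j$, with the mass at $0$ chosen to make the total $0$.

For $c\neq0$, this measure has infinite first moment, but all its lower moments are finite. So $\mathcal X$ has strong negative type, though not relative to the normalization of $|\sigma|$.

We turn to the test. Fix a sample and a number $L>0$. Put
$$
z_{ij}:=\phi(X_i)\otimes\psi(Y_j),\qquad t_{ij}:=\|z_{ij}\|^2=|X_i|\,|Y_j|,\qquad s:=\frac1n\sum_{i,j}\min\{1,t_{ij}/L\},
$$
$$
A(\pi):=\sum_iz_{i\pi(i)},\qquad U:=\frac1n\sum_{t_{ij}\le L}z_{ij},\qquad W:=\frac1n\sum_{t_{ij}>L}z_{ij}.
$$
Then $n^2T(\pi)=\|A(\pi)-U-W\|^2$. Since $W$ does not depend on $\pi$, we may compare permutations by means of
$$
R(\pi):=n^2T(\pi)-\|W\|^2=\|A(\pi)-U\|^2-2\langle A(\pi),W\rangle+2\langle U,W\rangle .
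$$
Let $\Delta(\pi)$ be the sum of those $t_{i\pi(i)}$ that are at most $L$.

We shall use the variance formula of Hoeffding (1951), applied coordinatewise. If $\tilde a_{ij}$ is the doubly centered version of an array $a_{ij}$ of vectors, then
$$
\mathbf E\Big\|\sum_ia_{i\Pi(i)}-\frac1n\sum_{i,j}a_{ij}\Big\|^2=\frac1{n-1}\sum_{i,j}\|\tilde a_{ij}\|^2\le\frac1{n-1}\sum_{i,j}\|a_{ij}\|^2. \tag{3.2}
$$

**Lemma 3.5.** *Let $n\ge2$.*

*(i) For $\gamma>0$, the conditional probability given the sample that $R(\Pi)>(\gamma+2s^2)L$ is at most $s(1+2/\gamma)$.*

*(ii) If $s\le1/16$, then every $\pi$ satisfies*
$$R(\pi)\ge\tfrac12\|A(\pi)-U\|^2-2s\Delta(\pi).$$
*If also $t_{i\pi(i)}>L$ for some $i$, then $\|A(\pi)-U\|^2\ge L/4$.*

*Proof.* By (2.1), we have $0\le\langle z_{ij},z_{i'j'}\rangle\le\min\{t_{ij},t_{i'j'}\}$. At most $ns$ of the $t_{ij}$ exceed $L$, and the others sum to at most $nsL$. Hence
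$$
0\le\langle z_{ij},W\rangle\le s\,t_{ij},\qquad 0\le\langle z_{ij},U\rangle\le sL,\qquad 0\le\langle U,W\rangle\le s^2L .
$$

(i) The probability that some $t_{i\Pi(i)}$ exceeds $L$ is at most $s$. Off this event, $A(\Pi)$ equals $\sum_iz_{i\Pi(i)}\mathbf 1\{t_{i\Pi(i)}\le L\}$. This sum has mean $U$ and, by (3.2), variance at most $2sL$. Since $R(\Pi)\le\|A(\Pi)-U\|^2+2s^2L$, Markov's inequality gives the claim.

(ii) Let $I:=\{i:t_{i\pi(i)}>L\}$, $Z:=\sum_{i\in I}z_{i\pi(i)}$, and $\Delta':=\sum_{i\in I}t_{i\pi(i)}$. As all inner products are non-negative,
$$\langle A(\pi),Z\rangle\ge\|Z\|^2\ge\Delta'\ge|I|L.$$
On the other hand, $\langle U,Z\rangle\le|I|sL\le s\|Z\|^2$. Thus $\|A(\pi)-U\|\ge(1-s)\|Z\|$, and so $\|A(\pi)-U\|^2\ge\Delta'/4$. This proves the second claim. It also gives
$$
R(\pi)\ge\|A(\pi)-U\|^2-2s\big(\Delta(\pi)+\Delta'\big)\ge(1-8s)\|A(\pi)-U\|^2-2s\Delta(\pi). \qquad∎
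$$

To control $\Delta(\mathrm{id})$, we need a dimension-free bound on concentration functions. Such bounds are classical (Esseen 1968; Kanter 1976), and the following weak form has a short proof.

**Lemma 3.6.** *There is a function $\eta$ with $\eta(\lambda)\to0$ as $\lambda\to\infty$ that has the following property. If $z_1,\dots,z_n$ are IID in a separable Hilbert space, $\rho>0$, and*
$$n\,\mathbf E\min\{1,\|z_1-z_2\|^2/\rho^2\}>\lambda,$$
*then $\mathbf P\big[\|\sum z_i-b\|\le\rho\big]\le\eta(\lambda)$ for every vector $b$.*

*Proof.* By scaling and projecting, we may assume that $\rho=1$ and the dimension is finite. Let $\chi$ be the characteristic function of $z_1$, let $w:=z_1-z_2$, and let $G$ be an independent standard Gaussian vector. The probability in question is at most
$$
e^{1/2}\,\mathbf E\,e^{-\|\sum z_i-b\|^2/2}\le e^{1/2}\,\mathbf E|\chi(G)|^n\le e^{1/2}\,\mathbf E\exp\Big(-\frac n2\,\mathbf E\big[1-\cos\langle G,w\rangle\,\big|\,G\big]\Big).
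$$
Apply Jensen's inequality to the law of $w$ biased by $\min\{1,\|w\|^2\}$. This bounds the last expression by
$$\eta(\lambda):=e^{1/2}\sup_{a>0}\mathbf E\,e^{-\lambda\xi_a/2},\qquad \xi_a:=\frac{1-\cos aN}{\min\{1,a^2\}},$$
where $N$ is standard normal. The law of $\xi_a$ extends continuously to $a\in[0,\infty]$, and none of these laws has an atom at $0$. By compactness, $\eta(\lambda)\to0$. ∎

**Theorem 3.7.** *Let $\mathcal X$ and $\mathcal Y$ have negative type, and assume (1.1). Then the test is consistent against every $\theta$ with marginals $\mu,\nu$ and $\operatorname{dcov}(\theta)>0$. In particular, it is consistent for $(\mu,\nu)$ if the spaces have strong negative type relative to $\mu$ and $\nu$.*

*Proof.* Take $L:=n^2$, and write $A:=A(\mathrm{id})$ and $\Delta:=\Delta(\mathrm{id})$. By (1.1) and bounded convergence,
$$
\mathbf E[s]\le\frac1n\int_0^{n^2}\mathbf P[t_{12}>t]\,dt+\mathbf E\min\{1,t_{11}/n^2\}\to0 .
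$$
By Lemma 3.5(i), for every $\gamma>0$ we have $R(\Pi)\le\gamma n^2$ with probability tending to $1$. It remains to show that $R(\mathrm{id})/n^2$ exceeds a positive constant with probability tending to $1$.

Choose unit vectors $h,h'$ such that $f:=\langle\phi,h\rangle$ and $g:=\langle\psi,h'\rangle$ are bounded and $c:=\operatorname{Cov}(f(X),g(Y))\ne0$. Then $\langle A-U-W,\,h\otimes h'\rangle/n$ is the sample covariance of $f$ and $g$. Also, $|\langle W,h\otimes h'\rangle|\le s\|f\|_\infty\|g\|_\infty$. Hence
$$
\mathbf P\big[\|A-U\|^2\ge c^2n^2/2\big]\to1. \tag{3.3}
$$
By Lemma 3.5(ii), and since $s\to0$ in probability, it suffices to prove that $\Delta/\|A-U\|^2$ is bounded in probability.

Put $v_n:=\mathbf E[\Delta]/n^2=\mathbf E[t_{11};\,t_{11}\le n^2]/n$. Passing to subsequences, we may assume that $v_n$ is bounded or tends to infinity. In the first case, Markov's inequality and (3.3) finish the proof. So suppose that $v_n\to\infty$.

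Each summand of $U$ is independent of all but at most $4n$ of the others. Therefore
$$
\mathbf E\|U-\mathbf EU\|^2\le\frac4n\sum_{i,j}\mathbf E[t_{ij};\,t_{ij}\le n^2]\le4n^2\,\mathbf E[s]=o(n^2). \tag{3.4}
$$
Fix $K$ with $\mathbf P[t_{11}\le K^2]\ge1/2$. Fix $\gamma>0$, and let $\rho:=\gamma n\sqrt{v_n}$. For large $n$, on the event $\{t_{11}\le n^2,\ t_{22}\le K^2\}$ we have
$$t_{11}/2-K^2\le\|z_{11}-z_{22}\|^2\le\rho^2.$$
Thus
$$
n\,\mathbf E\min\{1,\|z_{11}-z_{22}\|^2/\rho^2\}\ge\frac n{2\rho^2}\Big(\frac{nv_n}2-K^2\Big)\to\frac1{4\gamma^2}.
$$
By Lemma 3.6, $\limsup_n\mathbf P\big[\|A-\mathbf EU\|\le\gamma n\sqrt{v_n}\,\big]$ tends to $0$ with $\gamma$. Together with (3.4), this shows that $n^2v_n/\|A-U\|^2$ is bounded in probability. So is $\Delta/(n^2v_n)$, by Markov's inequality. This proves the first assertion, and the second follows from Theorem 3.3. ∎

The same lemma, used at a different level $L$, gives the converse.

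**Proposition 3.8.** *Let $\mathcal X$ and $\mathcal Y$ have negative type, and suppose that both $\mu$ and $\nu$ satisfy (2.3). Then (2.2) implies (1.1).*

*Proof.* Sample from $\mu\times\nu$, and put $F(t):=\sqrt t\,\mathbf P[t_{11}>t]$. Suppose that $F$ does not tend to $0$. Then there are constants $c_0,C>0$ and a sequence of values $L\to\infty$ such that
$$
F(L)\ge c_0,\qquad F(t)\le CF(L)\ \text{ for all }t\le L .
$$
Indeed, this is clear if $F$ is bounded. Otherwise, take $L$ at which $F$ is at least half of its running supremum.

Fix $\kappa\in(0,c_0]$ so small that $3C\kappa\le1/200$ and $200C^2\kappa^2<1-e^{-\kappa}$. Put $n:=\lfloor\kappa/\mathbf P[t_{11}>L]\rfloor$. Then $n\to\infty$, $n\mathbf P[t_{11}>L]\to\kappa$, and $n^2\le\kappa^2L/F(L)^2\le L$. With $w(x,y):=\min\{1,|x||y|/L\}$, we have
$$
\mathbf E[s]=n\,\mathbf E[w(X_1,Y_1)]=\frac nL\int_0^L\frac{F(t)}{\sqrt t}\,dt\le2C\kappa .
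$$

We claim that $\operatorname{Var}(s)\to0$. Let $w_1(x):=\int w(x,y)\,d\nu(y)$, and define $w_2(y)$ symmetrically. Expanding the variance gives
$$
\operatorname{Var}(s)\le\mathbf E[w(X_1,Y_1)]+n\,\mathbf E[w_1(X_1)^2]+n\,\mathbf E[w_2(Y_1)^2].
$$
The first term tends to $0$. For every $\delta>0$,
$$
n\,\mathbf E[w_1(X_1)^2]\le n\,\mu\{|x|>\delta n^2\}+2C\kappa\,\mathbf E\min\{1,\delta|Y_1|\}.
$$
Use (2.3) and then let $\delta\to0$. The term with $w_2$ is treated in the same way, which proves the claim. Consequently, $\mathbf P[s\le3C\kappa]\to1$.

Consider the event that $s\le3C\kappa$, that $t_{ii}>L$ for some $i$, and that $\Delta(\mathrm{id})\le L/(100C\kappa)$. Since $\mathbf E[\Delta(\mathrm{id})]\le2C\kappa L$, its probability is at least
$$1-e^{-\kappa}-200C^2\kappa^2-o(1),$$
which is bounded away from $0$. On this event, Lemma 3.5(ii) gives $R(\mathrm{id})\ge L/8-6L/100\ge L/16$. Lemma 3.5(i) with $\gamma=1/40$ gives $R(\Pi)\le L/32$ with conditional probability at least $1/2$. When both hold,
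$$T(\mathrm{id})-T(\Pi)\ge L/(32n^2)\ge1/32.$$
This contradicts (2.2). ∎

We have reached the main result.

**Theorem 3.9.** *Let $\mu$ and $\nu$ be non-degenerate. Suppose that one of the following holds:*

*(a) $\mathcal X$ and $\mathcal Y$ are separable Hilbert spaces;*

*(b) $\mathcal X$ and $\mathcal Y$ have strong negative type relative to $\mu$ and $\nu$, and neither measure is balanced.*

*Then the distance covariance permutation test is consistent against every alternative with marginals $\mu$ and $\nu$ if and only if (1.1) holds.*

*Proof.* Sufficiency follows from Theorem 3.7 and, in case (a), Proposition 3.1(ii). Conversely, consistency implies (2.2) by Proposition 2.2. Then both marginals satisfy (2.3) by Proposition 2.3, and Proposition 3.8 gives (1.1). ∎

If both marginals have finite moments of order $1/2$, then so does $|X|\,|Y'|$, and (1.1) holds. If $\mu\{|x|>t\}\asymp t^{-1/2}$, then all lower moments of $\mu$ are finite, yet (1.1) fails for every $\nu$. So $1/2$ is the optimal exponent.

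The criterion is finer than a moment condition. Suppose that both tails are asymptotic to $t^{-1/2}(\log t)^{-a}$ with $0<a<1$. Summing over dyadic scales shows that the expression in (1.1) has order $(\log t)^{1-2a}$. The test is thus consistent iff $a>1/2$, although the half-moments are infinite throughout this range.

**Remark 3.10.** The balance hypothesis in (b) cannot be dropped. Let $\mathcal X:=\{0,1,2,\dots\}$ with $o=0$ and $d(m,m'):=m^2+m'^2$ for $m\ne m'$. Let $\mu(m)$ be proportional to $m^{-2}$ for $m\ge1$, and let $\nu$ be uniform on two points $\pm1$ at distance $4$. Then (1.1) fails. Writing $\bar Y$ for the sample mean, we have
$$
T(\pi)=\sum_m\frac{m^2}{n^2}\sum_{i,j:\,X_i=X_j=m}(Y_{\pi(i)}-\bar Y)(Y_{\pi(j)}-\bar Y).
$$
The terms with $i=j$ sum to $(1+O(|\bar Y|))\,n^{-2}\sum_i|X_i|$. Since $n^{-2}\sum_i|X_i|$ is tight, this is the same for all $\pi$ up to an error that tends to $0$ in probability.

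For each $m$, the terms with $i\ne j$ are dominated by a variable of mean at most $4m^2\mu(m)^2$, which is summable in $m$. So their total tends in probability to $\sum_mm^2\operatorname{Cov}(\mathbf 1\{X=m\},Y)^2$ for the identity, and to $0$ for $\Pi$. The test is therefore consistent for $(\mu,\nu)$.

We have not found the exact criterion when one marginal is balanced and the other lies outside Hilbert space. Nor have we shown that the relative strong negative type hypothesis, which Theorem 3.3 shows to be necessary for positivity of $\operatorname{dcov}$, is always necessary for consistency of the test.

**Remark 3.11.** SRB and Lyons also compare the normalized statistic
$$N_n:=\frac{n\operatorname{dcov}(\theta_n)}{D(\mu_n)D(\nu_n)}$$
with a fixed threshold. This version requires lighter tails. Under relative strong negative type, $N_n\to\infty$ in probability for every alternative iff $D(\mu_n)D(\nu_n)/n\to0$ in probability under $\mu\times\nu$.

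To see this, note that the latter condition says that, for each $\delta>0$, the product of the upper $\delta$-quantiles of $D(\mu_n)$ and $D(\nu_n)$ is $o(n)$. It therefore carries over to every $\theta$, and (3.1) gives sufficiency. Conversely, (3.2) shows that $N_n$ has mean at most $n/(n-1)$ under $\mu\times\nu$. So for the alternatives of Lemma 2.1, $N_n$ is at most a tight multiple of $1+n/\big(D(\mu_n)D(\nu_n)\big)$. Letting $\epsilon\to0$ in that lemma gives necessity.

By the Marcinkiewicz–Zygmund law, moments of order $2/3$ suffice. No lower order does, as one sees by taking $\mu=\nu$ and considering the largest observation.

## 4. Spaces Not of Strong Negative Type

The statistic $\operatorname{dcov}(\theta_n)$ is a V-statistic of degree $6$. Its kernel is degenerate at $\theta$ when the derivative of $\operatorname{dcov}$ at $\theta$ in the direction $\delta_z-\theta$ vanishes for $\theta$-a.e. $z$. If $\operatorname{dcov}(\theta)=0$ but the kernel is not degenerate, then $|N_n|$ can still diverge. After Proposition 3.15 of his paper, Lyons (2013) asked whether this might give a consistent test without negative type.

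**Theorem 4.1.** *Suppose that $\mathcal X$ does not have strong negative type and that $\mathcal Y$ contains an arc. Then there is a non-product $\theta$, whose marginals have finite first moments, such that $\operatorname{dcov}(\theta)=0$, the kernel is degenerate at $\theta$, and $N_n$ is tight. If $\mathcal X$ does not have negative type, then $\theta$ may be taken to have finite support.*

*Proof.* Since $D(\mu_n)D(\nu_n)$ has a positive limit, tightness of $N_n$ is the same as tightness of $n\operatorname{dcov}(\theta_n)$.

Suppose first that $\mathcal X$ has negative type. Following Lyons, take $\theta:=(\mu_1\times\delta_{y_1}+\mu_2\times\delta_{y_2})/2$, where $\mu_1\ne\mu_2$, $\beta(\mu_1)=\beta(\mu_2)$, and $y_1\ne y_2$. The space $\{y_1,y_2\}$ has negative type. The sample cross-covariance of $\phi(X)$ and $\psi(Y)$ has norm $O(n^{-1/2})$ in probability, since the true cross-covariance is $0$, $\psi(Y)$ is bounded, and $\phi(X)$ is square integrable. As $\operatorname{dcov}$ is four times the squared norm of the cross-covariance, all the claims follow.

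Now suppose that there are distinct $x_1,\dots,x_m$ and numbers $\alpha_i$ with $\sum\alpha_i=0$ and $Q(\sum\alpha_i\delta_{x_i})<0$. Order them so that $\alpha_i>0$ for $i\le l$ and $\alpha_i<0$ for $i>l$. Let $\gamma:[0,1]\to\mathcal Y$ be continuous and injective, and take $o:=\gamma(0)$. For $u$ in the convex set $\{1\ge u_1>\dots>u_m>0\}$ and $w$ in the probability simplex, put
$$
y_i:=\gamma(u_i),\qquad \theta_{w,u}:=\sum_iw_i\,\delta_{(x_i,y_i)},\qquad \Psi(w,u):=\operatorname{dcov}(\theta_{w,u})/4 .
$$
The measure $\theta_{w,u}$ is a product only when $w$ is a vertex. We shall move $u$ from a position where $\Psi$ is positive to one where it takes a negative value.

With $\mu_w:=\sum w_i\delta_{x_i}$, we have
$$
\Psi(w,u)=\sum_{i,j}w_iw_j\,Q(\delta_{x_i}-\mu_w,\ \delta_{x_j}-\mu_w)\,k(y_i,y_j).
$$
Write $\delta_{x_i}-\mu_w=(1-w_i)(\delta_{x_i}-\mu')$, where $\mu'$ is a probability measure on the other points. Using $x_i$ as base point in (2.1) gives
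$$Q(\delta_{x_i}-\mu')\ge\sum_{j\ne i}\mu'(x_j)^2\,d(x_i,x_j).$$
Hence, with $p_i:=w_i(1-w_i)$, there are constants $c,C>0$ depending only on the $x_i$ such that
$$
\Psi(w,u)\ge c\sum_ip_i^2|y_i|-C\sum_{i\ne j}p_ip_j\min\{|y_i|,|y_j|\}.
$$
Choose $u^0$ so that $|y_{i+1}|\le\delta^2|y_i|$ for all $i<m$, where $\delta<\min\{1,c/(Cm)\}$. Then
$$\Psi(w,u^0)\ge(c-Cm\delta)\sum_i p_i^2|y_i|,$$
which is positive unless $w$ is a vertex.

Next, take $w_i$ proportional to $|\alpha_i|$. Let $u_1,\dots,u_l$ tend to $1$ and the other coordinates tend to $0$. Then $\Psi$ tends to a positive multiple of $Q(\sum\alpha_i\delta_{x_i})$. So $\Psi(\cdot,u^1)$ takes a negative value for some $u^1$.

Finally, suppose that $w$ is near the $i$th vertex, with $w_j=\epsilon w'_j$ for $j\ne i$ and $\sum_{j\neq i}w'_j=1$. The difference between $\theta_{w,u}$ and the product of its marginals is
$$
\epsilon\sum_{j\ne i}w'_j\,(\delta_{x_j}-\delta_{x_i})\times(\delta_{y_j}-\delta_{y_i})+O(\epsilon^2).
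$$
By (2.1) with base points $x_i$ and $y_i$,
$$\Psi(w,u)\ge\epsilon^2\sum_{j\ne i}(w'_j)^2\,d(x_i,x_j)\,d(y_i,y_j)-O(\epsilon^3).$$
Thus there is an open neighborhood $O$ of the vertices on which $\Psi>0$ except at the vertices themselves, simultaneously for all $u$ in the segment from $u^0$ to $u^1$.

The minimum of $\Psi(\cdot,u)$ over the complement of $O$ is continuous in $u$. It is positive at $u^0$ and negative at $u^1$, so it vanishes at some $u$. Let $w$ attain it there. Then $\theta:=\theta_{w,u}$ is not a product measure, and the polynomial $\Psi(\cdot,u)$ attains its minimum over the whole simplex, namely $0$, at $w$.

The gradient of this polynomial therefore vanishes along the face that contains $w$ in its relative interior. This says that the kernel is degenerate. The empirical weights lie in that face and differ from $w$ by $O(n^{-1/2})$ in probability. Hence $n\operatorname{dcov}(\theta_n)$ is tight. ∎

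For example, when $\mathcal Y=\mathbb R$, we obtain that $|N_n|\to\infty$ in probability for all alternatives with finite first moments iff $\mathcal X$ has strong negative type.

**Remark 4.2.** Some hypothesis on $\mathcal Y$ is needed. Let $\mathcal Y$ have two points and let $\mathcal X$ be finite. For an alternative $\theta$, let $\sigma\ne0$ be the difference of the two conditional laws of $X$. When $\operatorname{dcov}(\theta)=0$, the derivative in the direction $\delta_{(x,y)}-\theta$ is a nonzero multiple of $Q(\sigma,\delta_x-\mu)$. So degeneracy means that $\int d(x,\cdot)\,d\sigma$ is constant on the support of $\mu$. This forces the distance matrix of that support, bordered by a row and column of ones with $0$ in the corner, to be singular.

Start with any finite space not of negative type, and add $\epsilon$ to all nonzero distances. Each bordered determinant is a nonzero polynomial in $\epsilon$, because it does not vanish for equilateral spaces. For all small $\epsilon>0$, the new space still lacks negative type and none of these matrices is singular. By the delta method, $|N_n|\to\infty$ in probability for every alternative on this pair of spaces.
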